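\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SLE}{SLE}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A Short Derivation of the Boundary Arm Exponents for SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu and Zhan's up-to-constants estimates for the boundary arm
events of $\SLE_\kappa$, $\kappa>4$. A harmonic measure comparison reduces them to
level crossings of a diffusion, and these are estimated with one It\^o computation
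and optional stopping.
\end{abstract}

\section{Introduction}

The curves $\SLE_\kappa$ of Schramm \cite{Sch00} describe the scaling limits of
interfaces in critical planar lattice models. One of their uses is to compute arm
exponents, which govern the probability that several disjoint paths cross a large
annulus or half-annulus. Arms of alternating colors force an interface to go back and
forth, so the problem becomes one of counting crossings made by $\SLE$. This was
carried out for percolation and $\SLE_6$ in \cite{LSW01,SmW01}. Wu and Zhan \cite{WZ17}
obtained the boundary exponents for general $\kappa$, with estimates that are sharp up
to constants. The purpose of this paper is to give a simpler proof of their main theorem.

We recall the events. Let $\kappa>4$ and $y\le0<\eps\le x$. Let $\eta$ be an
$\SLE_\kappa$ from $0$ to $\infty$ in the upper half-plane $\HH$, and let $T_x$ be the
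time at which it swallows $x$. For $s<T_x$, let $\gamma_s$ be the component of
$(\HH\cap\partial B(x,\eps))\setminus\eta[0,s]$ that ends at $x+\eps$, and put
\[
\tau(s)=\inf\{t\ge s:\eta(t)\in\gamma_s\},\qquad
\sigma(s)=\inf\{t\ge s:\eta(t)\in(-\infty,y)\}.
\]
For $s\ge T_x$ put $\tau(s)=\sigma(s)=\infty$. Note that $\tau(0)$ is the time at which
$\eta$ reaches the ball $B(x,\eps)$. Start from time $0$ and apply the maps $\tau$ and
$\sigma$ alternately, $k$ times in all. The event that the resulting time is less than
$T_x$ is called $H_k(\eps,x,y)$ if the last map applied is $\tau$, and
$\hat H_k(\eps,x,y)$ if it is $\sigma$. For example,
\[
H_1=\{\tau(0)<T_x\},\quad H_2=\{\tau(\sigma(0))<T_x\},\quad
H_3=\{\tau(\sigma(\tau(0)))<T_x\}.
\]

The exponents are $\alpha_0^+=0$ and, for $n\ge1$,
\begin{align*}
\alpha^+_{2n-1}&=n(4n+4-\kappa)/\kappa, & \alpha^+_{2n}&=n(4n+8-\kappa)/\kappa
&&\text{if }\kappa<8,\\
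\alpha^+_{2n-1}&=(n-1)(4n+\kappa-8)/\kappa, & \alpha^+_{2n}&=n(4n+\kappa-8)/\kappa
&&\text{if }\kappa\ge8.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{WZ17}}]\label{thm::main}
Let $\kappa>4$ and $n\ge1$. For all $y\le0<\eps\le x$,
\begin{align*}
\PP[H_{2n-1}(\eps,x,y)]&\asymp
\Big(\frac{x}{x-y}\Big)^{\alpha^+_{2n-2}}\Big(\frac\eps x\Big)^{\alpha^+_{2n-1}},\\
\PP[H_{2n}(\eps,x,y)]&\asymp
\Big(\frac{x}{x-y}\Big)^{\alpha^+_{2n}}\Big(\frac\eps x\Big)^{\alpha^+_{2n-1}},
\end{align*}
with constants depending only on $\kappa$ and $n$.
\end{theorem}

In particular, as $\eps\to0$, the first probability is of order $\eps^{\alpha^+_{2n-1}}$
when $x\asymp1$ and $|y|\lesssim1$, and the second is of order $\eps^{\alpha^+_{2n}}$
when $x\asymp\eps$ and $|y|\asymp1$. The same proof gives the companion result, which is
stated in \cite{WZ17} for $\kappa\in(4,8)$. Put $\hat\alpha_0^+=0$ and, for $n\ge1$,
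\[
\hat\alpha^+_{2n-1}=n(4n+\kappa-8)/\kappa,\qquad \hat\alpha^+_{2n}=n(4n+\kappa-4)/\kappa.
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{WZ17}}]\label{thm::hat}
Let $\kappa>4$ and $n\ge1$. For all $y\le0<\eps\le x$,
\begin{align*}
\PP[\hat H_{2n-1}(\eps,x,y)]&\asymp
\Big(\frac{x}{x-y}\Big)^{\hat\alpha^+_{2n-1}}\Big(\frac\eps x\Big)^{\hat\alpha^+_{2n-2}},\\
\PP[\hat H_{2n}(\eps,x,y)]&\asymp
\Big(\frac{x}{x-y}\Big)^{\hat\alpha^+_{2n-1}}\Big(\frac\eps x\Big)^{\hat\alpha^+_{2n}},
\end{align*}
with constants depending only on $\kappa$ and $n$.
\end{theorem}

The idea is to let the two ratios in these formulas evolve under the Loewner flow. For
$z,r>0$, consider
\[
p_t=\frac{r\,g_t'(z)}{g_t(z)-W_t},\qquad q_t=\frac{g_t(z)-W_t}{g_t(z)-g_t(y)}.
\]
Each crossing event lies between two events of the form ``$(p,q)$ visits $\{p\ge1\}$
and $\{q=1\}$ alternately, $k$ times in all''. This comparison is made once, and the
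induction on $k$ then contains no geometry. At the end of a crossing one of the two
ratios equals $1$, so the formula for $k$ crossings turns exactly into the formula for
$k-1$ crossings. During a crossing, the formula is a supermartingale, and it becomes a
submartingale when multiplied by a suitable function of $q$ that is bounded above and
below.

\smallbreak
\noindent\textbf{Relation to previous results.}
As far as we know, the argument of \cite{WZ17} is the only earlier proof of
Theorem~\ref{thm::main}; see \cite{Wu18a,Wu18b} for extensions and applications. That
argument stops the curve at geometrically defined times. It therefore needs a moment
estimate for $g_t'(x)$ at such times, which rests on the invariant density of an
auxiliary diffusion from \cite{Law15}. It also uses changes of measure to
$\SLE_\kappa(\rho)$, two stochastic domination lemmas for those processes, and extremal
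length and distortion estimates within four separate induction steps. None of this is
needed here.

Several of our ingredients are borrowed. Induction on the number of crossings is used in
\cite{LSW01,SmW01,WZ17}. The local martingales $g_t'(z)^a(g_t(z)-W_t)^c$ are well known,
see \cite{SchW05}. Schramm and Zhou \cite[Section 2]{SZ10} measured the approach of
$\SLE$ to a boundary point by the level crossings of $g_t'(z)/(g_t(z)-W_t)$. They
computed the probability of one such crossing, which is Case 1 in the proof of
Lemma~\ref{lem::one}, and they used a bounded hypergeometric factor for a two-point
estimate. Our proof can be seen as an extension of their approach to repeated crossings.
The estimate for $H_1$ with $\kappa<8$ is in \cite{AK08}. Moving the marked point to the
right of the ball is an idea of \cite[Lemma 2.1]{WZ17}, and the second inequality of our
Lemma~\ref{lem::harmonic} is a variant of that lemma. Wu and Zhan apply it when the curve
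is on the half-line; we apply it when the curve is on the circle, and this is what
removes the moment estimate. We do not discuss the different events that
\cite[Section 4]{WZ17} introduces for $\kappa\le4$.

\section{Preliminaries}

\noindent\textbf{Notations.}
We write $f\lesssim g$, or $g\gtrsim f$, if $f\le Cg$ with $C$ depending only on $\kappa$
and the number of crossings. We write $f\asymp g$ if $f\lesssim g\lesssim f$. The open
disc with center $x$ and radius $\eps$ is $B(x,\eps)$.

\subsection{$\HH$-hulls and harmonic measure}

An $\HH$-hull is a compact set $K\subset\overline\HH$ such that $\HH\setminus K$ is a
simply connected domain. We write $g_K:\HH\setminus K\to\HH$ for the conformal map with
$g_K(w)-w\to0$ at infinity.

Suppose that $K\cap[x,\infty)=\emptyset$, and let $\gamma$ be the component of
$(\HH\cap\partial B(x,\eps))\setminus K$ that ends at $x+\eps$. Then $\gamma$ is a
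crosscut of $\HH\setminus K$ whose other end is not in $[x,\infty)$. Hence $g_K(\gamma)$
is a crosscut of $\HH$ from $g_K(x+\eps)$ to a real point $\xi=\xi(K)<g_K(x)$.

\begin{lemma}\label{lem::harmonic}
In this situation,
\[
\frac{\eps\,g_K'(x)}{g_K(x)-\xi}\le4,\qquad
\frac{\eps\,g_K'(x+2\eps)}{g_K(x+2\eps)-\xi}\ge\frac16 .
\]
\end{lemma}

\begin{proof}
Translate and scale so that $x=0$ and $\eps=1$. Let $\Lambda$ be the arc of prime ends of
$\HH\setminus K$ that corresponds to $(-\infty,\xi)$. Brownian motion started at $w$
leaves $\HH\setminus K$ through $\Lambda$ with probability $\pi^{-1}\arg(g_K(w)-\xi)$.
The crosscut $\gamma$ divides $\HH\setminus K$ into a bounded part adjacent to $0$ and an
unbounded part adjacent to $2$. The boundary of the unbounded part consists of $\Lambda$,
$\gamma$ and $[1,\infty)$. Let $\delta>0$ be small.

Take $w=i\delta$. To leave through $\Lambda$, the Brownian motion must first hit
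$\gamma$, so it must leave the unit half-disc through the semicircle. The map
$(1+w)/(1-w)$ sends the half-disc to the first quadrant and the semicircle to the
imaginary axis. Therefore
\[
\arg(g_K(w)-\xi)\le2\arg\frac{1+w}{1-w}=4\delta+o(\delta).
\]

Take $w=2+i\delta$. If the Brownian motion leaves $\HH\setminus\overline{B(0,1)}$ through
$(-\infty,-1)$, then it has left the unbounded part without touching $\gamma$ or
$[1,\infty)$, hence through $\Lambda$. The map $w+1/w+2$ sends
$\HH\setminus\overline{B(0,1)}$ to $\HH$ and $(-\infty,-1)$ to $(-\infty,0)$. Therefore
\[
\arg(g_K(w)-\xi)\ge\arg(w+1/w+2)=\delta/6+o(\delta).
\]

For $u\in\{0,2\}$ we have
$\arg(g_K(u+i\delta)-\xi)=\delta g_K'(u)/(g_K(u)-\xi)+o(\delta)$. Divide by $\delta$ and
let $\delta\to0$.
\end{proof}

\subsection{SLE processes}

Let $W$ be $\sqrt\kappa$ times a standard Brownian motion, with $\kappa>4$. Let
$g_t=g_{K_t}$ solve the Loewner equation $\partial_tg_t(z)=2/(g_t(z)-W_t)$, $g_0(z)=z$.
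Once $y$ has been swallowed, $g_t(y)$ denotes the image of the leftmost point of
$K_t\cap\R$, approached from the left. Put $Y_t=W_t-g_t(y)\ge0$. We use the following
known facts. None of them is a quantitative estimate.

\begin{itemize}
\item[(S1)] The hulls $K_t$ are generated by a continuous transient curve
$\eta(t)=g_t^{-1}(W_t)$, whose law is scale invariant. Given the past at a finite
stopping time $s$, the image of $\eta(s+\cdot)$ under $g_s-W_s$ is an $\SLE_\kappa$
\cite{RS05,LSW04}.

\item[(S2)] For $z>0$, the process $g_t(z)-W_t$ reaches $0$ at an almost surely finite
time $T_z$, which is the hitting time of $[z,\infty)$ by $\eta$. The symmetric statement
holds for $z<0$ \cite[Chapter 6]{Law05}.

\item[(S3)] The process $Y/\sqrt\kappa$ is a Bessel process of dimension
$1+4/\kappa\in(1,2)$, reflected at $0$, and $Y_t=-y+W_t+\int_0^t2\,ds/Y_s$ for all $t$;
see for instance \cite[Section 8.3]{LSW03}.

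\item[(S4)] At a finite stopping time $s>0$, almost surely, $g_s^{-1}$ maps the open
interval between the images of the two extreme points of $K_s\cap\R$ into $\HH$
\cite[Section 6]{Zha10}.
\end{itemize}

By (S2) and scaling, $\eta$ hits both open half-axes at arbitrarily small times. It never
returns to $0$, because the time of its last visit to $0$ is finite and has a scale
invariant law. Fact (S4) serves only to identify visits to $(-\infty,y)$ with zeros of
$Y$. The same identification is used in \cite{WZ17}.

For $t<T_x$ put $\xi_t=\xi(K_t)$, the left endpoint of $g_t(\gamma_t)$. The next lemma
expresses $\sigma$ and $\tau$ through the driving function.

\begin{lemma}\label{lem::times}
Let $s$ be a stopping time. The following hold almost surely on $\{s<T_x\}$.
\begin{itemize}
\item[(i)] $\sigma(s)=\inf\{t\ge s:Y_t=0\}$.
\item[(ii)] Suppose that $s=0$ or $Y_s=0$. Then $W_t\le\xi_t$ for all $t\in[s,\tau(s)]$
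with $t<T_x$, and equality holds at $t=\tau(s)$ if $\tau(s)<T_x$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\ge s$ let $\tilde\eta(t)$ be the image of $\eta(t)$ under $g_s$. This is an
$\SLE_\kappa$ started from $W_s$.

(i) If $\tilde\eta(t)\in(-\infty,g_s(y))$, then $\eta(t)\in(-\infty,y)$. By (S4), the
latter implies $\tilde\eta(t)\in(-\infty,g_s(y)]$. By (S2), $\tilde\eta$ reaches the
closed half-line at the first zero of $Y$ in $[s,\infty)$. By the Markov property at that
time, it hits the open half-line immediately afterwards.

(ii) The map $g_s^{-1}$ sends $(-\infty,W_s)$ into $(-\infty,0)$, which is disjoint from
$\overline{B(x,\eps)}$. Hence $W_s\le\xi_s$. Let $\tau'$ be the first time at which
$\tilde\eta$ meets the closure of the crosscut $g_s(\gamma_s)$. Before time
$\tau'\wedge T_x$, the curve $\tilde\eta$ does not touch $[\xi_s,\infty)$. So during this
period $\gamma_t=\gamma_s$ and the point $\xi_s$ is not swallowed, which gives
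$W_t<\xi_t$.

Suppose that $\tau'<T_x$. Then $g_s(\gamma_{\tau'})$ ends at $\tilde\eta(\tau')$. This
point is being visited for the first time, so removing it does not disconnect
$\R\cup\{\infty\}\cup\tilde\eta[s,\tau']$. It therefore carries a single prime end, the
tip, and $\xi_{\tau'}=W_{\tau'}$.

It remains to see that $\tau(s)=\tau'$ in this case; the inequality $\tau(s)\ge\tau'$
always holds. After mapping by $g_{\tau'}$, we have an $\SLE_\kappa$ started from the left
endpoint of the crosscut $g_{\tau'}(\gamma_{\tau'})$. It hits $\R$ on both sides of this
endpoint at arbitrarily small times, and never returns to the endpoint. So it meets the
crosscut at arbitrarily small times.
\end{proof}

For $s=0$, the last step also applies to an arc from $\eta(\tau')$ to $x$ inside the open
half-disc. Thus it does not matter whether the first visit to the ball is defined with
the open ball, the closed ball or the semicircle.

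\section{Boundary Arm Exponents}

We prove the two theorems together. Number the crossings backwards, so that the last one
has index $1$. Call an index \emph{inward} if its crossing ends on the circle, and
\emph{outward} if it ends on the half-line. For Theorem~\ref{thm::main} the odd indices
are inward, and we put $\beta_k=\alpha_k^+$. For Theorem~\ref{thm::hat} the even indices
are inward, and we put $\beta_k=\hat\alpha_k^+$. Let $\beta_{-1}=0$, and for $k\ge0$ set
\[
(a_k,b_k)=\begin{cases}(\beta_k,\beta_{k-1})&\text{if $k$ is inward},\\
(\beta_{k-1},\beta_k)&\text{if $k$ is outward},\end{cases}
\qquad \Phi_k(p,q)=p^{a_k}q^{b_k}.
\]
Both theorems say that $k$ crossings have probability $\asymp\Phi_k(\eps/x,\,x/(x-y))$.

\subsection{Estimate on one crossing}

Fix $k\ge1$ and write $a=a_k$, $b=b_k$, $c=b-a$. The definitions give the following values.
\[
\begin{array}{l|l|c|c}
 & \text{index }k & \kappa a & \kappa c\\ \hline
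\text{Theorem \ref{thm::main}, }\kappa<8 & 2n-1\text{ (inward)} & n(4n+4-\kappa) & \kappa-4n-4\\
 & 2n\text{ (outward)} & n(4n+4-\kappa) & 4n\\ \hline
\text{Theorem \ref{thm::hat}} & 2n\text{ (inward)} & n(4n+\kappa-4) & -4n\\
 & 2n+1\text{ (outward)} & n(4n+\kappa-4) & 4n+\kappa-4
\end{array}
\]
For $\kappa\ge8$ we have $\alpha_k^+=\hat\alpha_{k-1}^+$. So in that range
Theorem~\ref{thm::main} has $a=b=0$ for $k=1$, and the values in the last two rows for
$k\ge2$. In every case $a,b\ge0$, $\beta_k\ge\beta_{k-2}$, and
\begin{equation}\label{eqn::quadratic}
c\,(\kappa c+4-\kappa)=4a.
\end{equation}
Moreover, we are always in one of three cases.
\begin{itemize}
\item[] \emph{Case 1:} $k=1$ is inward, $b=0$ and $a=\max(8/\kappa-1,0)$.
\item[] \emph{Case 2:} $k$ is inward, $b>0$ and $\kappa c\le-4$.
\item[] \emph{Case 3:} $k$ is outward and $c>0$.
\end{itemize}

Fix parameters $r>0$, $z>0$ and $y\le0$. For $t<T_z$ define
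\[
X_t=g_t(z)-W_t,\qquad L_t=X_t+Y_t,\qquad p_t=\frac{r\,g_t'(z)}{X_t},\qquad
q_t=\frac{X_t}{L_t}\in(0,1].
\]
Thus $p_0=r/z$ and $q_0=z/(z-y)$, and $q_t=1$ exactly when $Y_t=0$. The Loewner equation
and (S3) give
\begin{equation}\label{eqn::flow}
dX_t=\frac{2\,dt}{X_t}-dW_t,\qquad \frac{dg_t'(z)}{g_t'(z)}=-\frac{2\,dt}{X_t^2},\qquad
\frac{dL_t}{L_t}=\frac{2\,dt}{X_tY_t}.
\end{equation}
Since $g_t'(z)$ decreases and $L_t$ increases,
\begin{equation}\label{eqn::monotone}
p_tq_t\le p_0q_0\quad\text{for }t<T_z,\qquad\text{and}\qquad
q_t\to0\quad\text{as }t\uparrow T_z.
\end{equation}
Put $M_t=\Phi_k(p_t,q_t)=r^ag_t'(z)^aX_t^{\,c}L_t^{-b}$.

\begin{lemma}\label{lem::ito}
For a $C^2$ function $F$, the drift of $M_tF(q_t)$ on $[0,T_z)$ is
$M_t\,\LL F(q_t)\,dt/(X_tY_t)$, where
\[
\LL F(q)=\frac\kappa2\,q(1-q)F''(q)+\big[(2+\kappa c)(1-q)-2q\big]F'(q)-2bF(q).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn::flow}, the drift of $g_t'(z)^aX_t^c$ is that process multiplied by
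$(\frac\kappa2c(c-1)+2c-2a)\,dt/X_t^2$. This vanishes by \eqref{eqn::quadratic}. Using
$1/L=(1-q)/Y=q/X$, we get
\[
\frac{dM}{M}=-\frac{c\,dW}{X}-\frac{2b\,dt}{XY},\qquad
dq=-\frac{dW}{L}+\frac{2(1-q)-2q}{XY}\,dt,
\]
\[
d\langle q\rangle=\frac{\kappa q(1-q)}{XY}\,dt,\qquad
\frac{d\langle M,q\rangle}{M}=\frac{\kappa c(1-q)}{XY}\,dt.
\]
The lemma follows from It\^o's formula.
\end{proof}

Say that a time $t<T_z$ is \emph{$j$-good} if $j$ is inward and $p_t\ge1$, or if $j$ is
outward and $q_t=1$. Let $S$ be the first $k$-good time, with $S=\infty$ if there is none.

\begin{lemma}\label{lem::one}
We have $\E[M_S1_{\{S<T_z\}}]\le M_0$. If $p_0\le1$, then also
$\E[M_S1_{\{S<T_z\}}]\gtrsim M_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem::one}, Upper Bound]
Since $\LL1=-2b\le0$, the process $M$ is a nonnegative local supermartingale on
$[0,T_z)$. Apply optional stopping and Fatou's lemma.
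\end{proof}

\begin{proof}[Proof of Lemma \ref{lem::one}, Lower Bound]
\emph{Case 1.} By \eqref{eqn::flow},
\[
d\log p=\frac{dW}{X}+\Big(\frac\kappa2-4\Big)\frac{dt}{X^2},\qquad
d\log X=-\frac{dW}{X}+\Big(2-\frac\kappa2\Big)\frac{dt}{X^2}.
\]
In the clock $\int dt/X_t^2$, both processes are Brownian motions with variance $\kappa$
and constant drift. Since $\log X_t\to-\infty$ as $t\uparrow T_z$, this clock runs to
infinity. So $\log p$ reaches $0$ with probability $p_0^{\max(8/\kappa-1,0)}=M_0$, and
$M_S=1$ when it does.

\smallskip
In the other two cases, for $t<S\wedge T_z$, we have
\[
M_t\le q_t^{\,b}\quad\text{(Case 2)},\qquad
M_t=(p_tq_t)^aq_t^{\,c}\le q_t^{\,c}\quad\text{(Case 3)}.
\]
The first bound holds because $p_t<1$, and the second by \eqref{eqn::monotone}. Thus
$M\le1$ before $S\wedge T_z$, and on $\{S=\infty\}$ we have $M_t\to0$ as $t\uparrow T_z$.
It is therefore enough to find a continuous $F:[0,1]\to(0,\infty)$, depending only on
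$\kappa$ and $k$, such that $M_tF(q_t)$ is a local submartingale on $[0,S\wedge T_z)$.
Indeed, this process is then bounded, and optional stopping gives
\[
M_0\min F\le\E[M_S1_{\{S<T_z\}}]\max F.
\]

\emph{Case 2.} Take $F(q)=e^{-bq}$. Since $\kappa c\le-4$,
\[
\LL F(q)=b(1-q)\Big(\frac\kappa2\,bq-\kappa c-4\Big)F(q)\ge0.
\]

\emph{Case 3.} Put $c'=c+8/\kappa-1$. By \eqref{eqn::quadratic} we have $cc'=4b/\kappa$,
so $c'>0$. The equation $\LL F=0$ is the hypergeometric equation
\[
q(1-q)F''+\big[2c+4/\kappa-(c+c'+1)q\big]F'-cc'F=0.
\]
Take its solution $F(q)={}_2F_1(c,c';2c+4/\kappa;q)$. The coefficients of this power
series are positive, and the $m$-th is of order $m^{4/\kappa-2}$. They are summable
because $\kappa>4$. Hence $F$ is continuous on $[0,1]$, smooth on $[0,1)$, and at least
$1$. Since $q_t<1$ before $S$, Lemma~\ref{lem::ito} shows that $M_tF(q_t)$ is a local
martingale on $[0,S\wedge T_z)$.
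\end{proof}

\subsection{From $k-1$ to $k$}

Let $A_k(r,z,y)$ be the event that there are times $0\le t_k\le\dots\le t_1<T_z$ such
that $t_j$ is $j$-good for every $j$. Let $A_0$ be the sure event.

\begin{proposition}\label{prop::levels}
We have $\PP[A_k(r,z,y)]\le\Phi_k(p_0,q_0)$. If $p_0\le1$, then also
$\PP[A_k(r,z,y)]\gtrsim\Phi_k(p_0,q_0)$.
\end{proposition}

\begin{proof}
For $k=0$ both sides equal $1$. Let $k\ge1$ and assume the statement for $k-1$. In the
definition of $A_k$ we may take $t_k=S$. On $\{S<T_z\}$, given the past, the process
$(p_{S+t},q_{S+t})$ has the law of the pair $(p,q)$ with parameters
$(rg_S'(z),X_S,-Y_S)$. So the conditional probability of $A_k$ is at most
$\Phi_{k-1}(p_S,q_S)$, and it is $\gtrsim\Phi_{k-1}(p_S,q_S)$ if $p_S\le1$.

If $k$ is outward, then $q_S=1$, and $\Phi_{k-1}(p_S,q_S)=p_S^{\beta_{k-1}}=M_S$. If in
addition $p_0\le1$, then $p_S\le1$ by \eqref{eqn::monotone}.

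If $k$ is inward, then $p_S\ge1$, and
$\Phi_{k-1}(p_S,q_S)=p_S^{\beta_{k-2}-\beta_k}M_S\le M_S$. If in addition $p_0\le1$, then
$p_S=1$ by continuity, and equality holds.

In both cases, take expectations and apply Lemma~\ref{lem::one}.
\end{proof}

\subsection{Proof of Theorems \ref{thm::main} and \ref{thm::hat}}

\begin{proof}
Let $E_k$ be $H_k(\eps,x,y)$ or $\hat H_k(\eps,x,y)$, according to the theorem. We claim
that, up to null sets,
\begin{equation}\label{eqn::sandwich}
A_k(\eps/5,\,x,\,y)\subset E_k\subset A_k(6\eps,\,x+2\eps,\,y).
\end{equation}
Put $s_{k+1}=0$. For $j=k,\dots,1$, put $s_j=\tau(s_{j+1})$ if $j$ is inward and
$s_j=\sigma(s_{j+1})$ if $j$ is outward. Then $E_k=\{s_1<T_x\}$. If $j$ is inward and
$s_{j+1}<T_x$, then $s_{j+1}$ is $0$ or a zero of $Y$, by Lemma~\ref{lem::times}(i). So
Lemma~\ref{lem::times}(ii) applies to $s_{j+1}$.

For the second inclusion, take $(r,z)=(6\eps,x+2\eps)$ and suppose that $E_k$ occurs.
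Then $s_k\le\dots\le s_1<T_x\le T_z$. If $j$ is outward, then $Y_{s_j}=0$, so
$q_{s_j}=1$. If $j$ is inward, then $W_{s_j}=\xi_{s_j}$, so $p_{s_j}\ge1$ by the second
inequality of Lemma~\ref{lem::harmonic}. Thus every $s_j$ is $j$-good.

For the first inclusion, take $(r,z)=(\eps/5,x)$. Let $t_k\le\dots\le t_1<T_x$ be as in
the definition of $A_k$, and put $t_{k+1}=0$. We show by downward induction that
$s_j\le t_j$. Suppose that $s_{j+1}\le t_{j+1}$, so that $s_{j+1}\le t_j$. If $j$ is
outward, then $Y_{t_j}=0$, and Lemma~\ref{lem::times}(i) gives $s_j\le t_j$. If $j$ is
inward, then $W_t\le\xi_t$ for all $t\in[s_{j+1},s_j]$ with $t<T_x$. The first inequality
of Lemma~\ref{lem::harmonic} gives $p_t\le4/5$ at these times, whereas $p_{t_j}\ge1$. So
$s_j<t_j$. We conclude that $s_1\le t_1<T_x$, which proves \eqref{eqn::sandwich}.

Now apply Proposition~\ref{prop::levels} to the two outer events in
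\eqref{eqn::sandwich}. For the left one, $p_0=\eps/(5x)\le1$. We obtain
\[
\Big(\frac{\eps}{5x}\Big)^{a_k}\Big(\frac{x}{x-y}\Big)^{b_k}\lesssim\PP[E_k]\le
\Big(\frac{6\eps}{x+2\eps}\Big)^{a_k}\Big(\frac{x+2\eps}{x+2\eps-y}\Big)^{b_k}\le
\Big(\frac{6\eps}{x}\Big)^{a_k}\Big(\frac{3x}{x-y}\Big)^{b_k}
\]
for all $y\le0<\eps\le x$. This proves both theorems.
\end{proof}

\end{document}
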